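\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Optimality of threshold harvesting]{A short proof of the optimality of threshold harvesting in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A population following a one-dimensional diffusion is harvested so as to maximize the long-run yield. A theorem of Alvarez and Hening says that it is optimal to reflect the population at an explicit threshold. Their verification argument needs a lower bound that fails in the logistic model, and the known repairs use perturbed free boundary problems and additional hypotheses. We give a short proof under the original hypotheses, with no free boundary problem and no ergodic theorem. The upper bound comes from one explicit formula for a smooth test function, and the lower bound from It\^o's formula applied to an expected hitting time. The same two estimates give almost sure optimality without further assumptions.
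\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A harvested population yields, in the long run, only what it regrows. Regrowth is slow when the population is scarce and also when it is crowded, so a manager would like to hold it at an intermediate level. In a random environment this cannot be done exactly. Harvesting can correct an upward fluctuation at once, but after a downward fluctuation one has to wait.

Let $Z_t$ be the amount harvested by time $t$ from a population modeled by a diffusion. Alvarez and Hening \cite{AH22} studied the maximization of the \emph{expected asymptotic yield}
$$
\liminf_{T\to\infty}\frac{\E_x Z_T}{T}
$$
over all nondecreasing adapted processes $Z$. Their main theorem says that it is optimal to remove everything above a level $b^*$ and nothing below it, and it determines $b^*$ and the yield $\ell^*$ from the scale function and the speed measure. Earlier threshold results concerned discounted yields \cite{AS98,LO97} and bounded harvesting rates \cite{HNUW19}.

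The proof in \cite{AH22} constructs a potential function from a free boundary problem and inserts it into a verification lemma for nonnegative functions. Cohen, Hening and Sun \cite{CHS22} noticed that this potential is unbounded below for the Verhulst--Pearl diffusion. They closed the gap by truncating perturbed solutions obtained from a shooting method, assuming smooth coefficients with prescribed expansions at zero. Liang, Liu and Zervos \cite{LLZ25} introduced, for rates $\lambda>\ell^*$, substitutes for the potential that are bounded below, and then let $\lambda\downarrow\ell^*$. They allow more general rewards, but assume $C^1$ coefficients, polynomial growth of the noise and a moment condition on the speed measure. Ekstr\"om, Mata and Saarinen \cite{EMS26} extended that method to harvesting quotas. Helmes, Stockbridge and Zhu \cite{HSZ26} use renewal theory and expected hitting times, within a class of policies satisfying a transversality condition.

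The closest proof to ours, and the simplest we know of, is that of \cite{LLZ25}, and we take from it the idea of conceding a rate $\lambda>\ell^*$. In that method, as presented in \cite[Section 5.1]{EMS26}, one first finds the candidate threshold. For each $\lambda$ one then locates two further boundaries, pastes three functions together, checks the inequalities in each region, and applies a generalized It\^o formula. The yield of the candidate is computed from the ergodic theorem. We replace the whole construction by the single formula \eqref{e:v}. It defines a $C^2$ function, makes no reference to the threshold, and does not need the drift to be unimodal. We replace the ergodic theorem by one application of It\^o's formula.

Section \ref{s:model} contains the model, the proof and the almost sure version of the theorem. Section \ref{s:applications} treats two examples and shows that the concession $\lambda>\ell^*$ cannot be dropped. We conclude in Section \ref{s:discussion}.

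\section{Model and Results}\label{s:model}

Let $\mu$ be the per-capita growth rate and put $h(x)=x\mu(x)$. The unharvested population solves
\begin{equation}\label{e:sde}
dX_t=h(X_t)\,dt+\sigma(X_t)\,dB_t,
\end{equation}
where $B$ is a standard Brownian motion. Our two assumptions are those of \cite{AH22}. We omit the local integrability condition listed there, since it follows from continuity.

\begin{asp}\label{A:basic}
The functions $\mu$ and $\sigma$ are continuous on $(0,\infty)$, $\sigma>0$, and $X$ reaches neither $0$ nor $\infty$ in finite time.
\end{asp}

Fix $c>0$. The scale density, the speed density and the generator are
$$
S'(x)=\exp\left(-\int_c^x\frac{2h(y)}{\sigma^2(y)}\,dy\right),\quad
m'=\frac{2}{\sigma^2S'},\quad
\A w=\tfrac12\sigma^2w''+hw'.
$$
We write $dm=m'(y)\,dy$ and $M(x)=m((0,x))$. Since $\A S=0$, for every $g\in C^1$,
\begin{equation}\label{e:rule}
w'=S'g\quad\Longrightarrow\quad \A w=g'/m'.
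\end{equation}

\begin{asp}\label{A:shape}\leavevmode
\begin{itemize}
\item[(A1)] $\mu$ is nonincreasing, positive near $0$ and negative near $\infty$.
\item[(A2)] For some $\hat x>0$, $h$ is strictly increasing on $(0,\hat x]$ and strictly decreasing on $[\hat x,\infty)$.
\item[(A3)] $M(x)<\infty$ for all $x>0$.
\end{itemize}
\end{asp}

Fix an initial density $x>0$. An \emph{admissible strategy} is a nonnegative, nondecreasing, right continuous adapted process $Z$, together with an adapted c\`adl\`ag process $X^Z\geq0$ satisfying
\begin{equation}\label{e:controlled}
X^Z_t=x+\int_0^th(X^Z_s)\,ds+\int_0^t\sigma(X^Z_s)\,dB_s-Z_t,\qquad t\geq0.
\end{equation}
The filtered probability space carrying $B$ is arbitrary, subject to the usual conditions. We put $Z_{0-}=0$ and $X^Z_{0-}=x$. Harvesting to extinction is allowed, with the convention $h(0)=\sigma(0)=0$. The class of admissible strategies is denoted by $\Lambda$.

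The \emph{threshold strategy} at level $b>0$ is
$$
Z^b_t=(x-b)^++L_t,
$$
where $L$ is the local time push at $b$. Thus $L$ is continuous, starts at $0$, increases only when the population equals $b$, and keeps the population in $(0,b]$. The controlled process is the diffusion \eqref{e:sde} reflected at $b$. It is strong Markov, and $L$ is an additive functional of it \cite[Chapter II]{BS15}.

\begin{rmk}
The strategy $Z^b$ always exists in the above sense. Extend $\sigma$ evenly and $h$ oddly about $b$, from $(0,b)$ to $(0,2b)$. The resulting equation has a weak solution $Y$, unique in law, which reaches neither endpoint \cite[Section 5.5]{KS91}. By Tanaka's formula, $b-|Y-b|$ is the reflected process.

In \cite{AH22} strategies are adapted to the filtration of $B$, and it is taken for granted that $Z^{b^*}$ is such a strategy. This is so under pathwise uniqueness, for example for locally Lipschitz coefficients. Our upper bound holds for every filtration and our lower bound for every realization of $Z^b$, so both readings of the problem are covered.
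\end{rmk}

The solution is expressed through the positive function
$$
\ell(b)=\frac{1}{S'(b)M(b)},\qquad\text{and we set}\qquad \ell^*=\sup_{b>0}\ell(b).
$$
The first lemma is calculus. Its statements are known (see \cite{AH22} and \cite[Section 5]{EMS26}), and we prove them to keep the argument complete.

\begin{lm}\label{l:mean}
The function $\ell$ is the running mean of the drift:
\begin{equation}\label{e:mean}
\ell(b)=\frac1{M(b)}\int_0^bh\,dm.
\end{equation}
The equation $h(b)=\ell(b)$ has exactly one solution $b^*$, which is the unique maximizer of $\ell$.
\end{lm}

\begin{proof}
Near $0$ the function $h$ is positive and bounded, and $(1/S')'=hm'$. Hence $1/S'$ has a finite limit at $0$. If this limit were positive, (A3) would give $\int_0^cS'(y)\,m((y,c))\,dy<\infty$. By Feller's test \cite[Theorem 5.5.29]{KS91}, $X$ would then leave $(0,\infty)$ in finite time with positive probability. So the limit is $0$, and \eqref{e:mean} follows.

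By \eqref{e:mean}, $\ell'=(h-\ell)m'/M$, and $\ell<h$ on $(0,\hat x]$. For large $b$ we have $h(b)<0<\ell(b)$. So $h=\ell$ has a smallest solution $b^*>\hat x$, and $\ell$ is strictly increasing on $(0,b^*]$. For $b>b^*$, the number $\ell(b)$ is a weighted average of $\ell(b^*)=h(b^*)$ and the values of $h$ on $(b^*,b)$. Since $h$ is strictly decreasing there, $h(b)<\ell(b)<\ell(b^*)$.
\end{proof}

The next lemma bounds the yield of an arbitrary strategy.

\begin{lm}\label{l:upper}
Let $\lambda>\ell^*$ and $Z\in\Lambda$. There are a constant $K$ and a continuous local martingale $N$ with $N_0=0$ such that
\begin{equation}\label{e:upper}
Z_t\leq K+\lambda t+N_t,\qquad t\geq0.
\end{equation}
Consequently, $\limsup_{T\to\infty}\E_xZ_T/T\leq\ell^*$.
\end{lm}

\begin{proof}
By \eqref{e:mean}, $h(0+)=\ell(0+)<\lambda$, so $h\leq\lambda$ on some interval $(0,a]$. Put
$$
G(y)=\int_0^y(\lambda-h)\,dm=(\lambda-\ell(y))M(y).
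$$
Then $G(0+)=0$, and $G\geq\delta:=(\lambda-\ell^*)M(a)>0$ on $[a,\infty)$. Take any $\chi\in C^1(\R)$ with $\chi=0$ on $(-\infty,\delta/2]$, $\chi'=1$ on $[\delta,\infty)$ and $0\leq\chi'\leq1$. Define
\begin{equation}\label{e:v}
v(y)=y+\int_0^yS'(z)\,\chi(G(z))\,dz.
\end{equation}
The integrand is nonnegative, is $C^1$, and vanishes near $0$. Hence $v\in C^2([0,\infty))$, $v\geq0$ and $v'\geq1$. By \eqref{e:rule},
\begin{equation}\label{e:convex}
\A v=\bigl(1-\chi'(G)\bigr)\,h+\chi'(G)\,\lambda\leq\lambda,
\end{equation}
because $h\leq\lambda$ on $(0,a]$ and $\chi'(G)=1$ on $[a,\infty)$. Also $\A v(0)=0\le\lambda$.

Let $Z^c$ be the continuous part of $Z$ and let $N_t=\int_0^t(\sigma v')(X^Z_s)\,dB_s$. It\^o's formula \cite[Theorem II.32]{Pr05} gives
\begin{align*}
0\leq v(X^Z_t)={}&v(x)+\int_0^t\A v(X^Z_s)\,ds+N_t\\
&-\int_0^tv'(X^Z_s)\,dZ^c_s-\sum_{0\leq s\leq t}\int_{X^Z_s}^{X^Z_{s-}}v'(y)\,dy\\
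\leq{}&v(x)+\lambda t+N_t-Z_t.
\end{align*}
This is \eqref{e:upper} with $K=v(x)$. Stopping along a localizing sequence for $N$ and using monotone convergence, we get $\E_xZ_T\leq K+\lambda T$. Let $T\to\infty$ and then $\lambda\downarrow\ell^*$.
\end{proof}

For a threshold strategy the opposite inequality needs no cutoff.

\begin{lm}\label{l:lower}
Let $b>0$ and $C=\int_{x\wedge b}^bdy/\ell(y)$. For every stopping time $\tau\leq\infty$,
$$
\E_xZ^b_\tau\geq\ell(b)\,(\E_x\tau-C).
$$
\end{lm}

\begin{proof}
Let $U(y)=\int_b^yS'(z)M(z)\,dz$. Then $\A U=1$ by \eqref{e:rule}, $U'(b)=1/\ell(b)$, and $U\leq0$ on $(0,b]$. The reflected process starts at $x\wedge b$ and is continuous, and $L$ increases only at $b$. By It\^o's formula,
$$
0\geq U\bigl(X^{Z^b}_t\bigr)=-C+t+N_t-\frac{L_t}{\ell(b)},
$$
where $N$ is a continuous local martingale with $N_0=0$. If $(\tau_n)$ is a localizing sequence of bounded stopping times for $N$, then
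$$
\E_xZ^b_\tau\geq\E_xL_{\tau\wedge\tau_n}\geq\ell(b)\bigl(\E_x[\tau\wedge\tau_n]-C\bigr).
$$
Let $n\to\infty$.
\end{proof}

We can now deduce the main theorem of \cite{AH22}, which is Theorem 2.1 in the arXiv version.

\begin{thm}\label{t:main}
Under Assumptions \ref{A:basic} and \ref{A:shape}, the conditions
$$
\ell^*=\mu(b^*)b^*=\frac{1}{S'(b^*)\,m((0,b^*))}
$$
determine a unique pair $(b^*,\ell^*)$. For every $x>0$ the threshold strategy $Z^{b^*}$ is optimal, and
$$
\sup_{Z\in\Lambda}\liminf_{T\to\infty}\frac{\E_xZ_T}{T}=\lim_{T\to\infty}\frac{\E_xZ^{b^*}_T}{T}=\ell^*.
$$
\end{thm}

\begin{proof}
The first statement is Lemma \ref{l:mean}. Lemma \ref{l:lower} with $b=b^*$ and $\tau=T$ gives $\liminf_T\E_xZ^{b^*}_T/T\geq\ell^*$. Lemma \ref{l:upper} gives $\limsup_T\E_xZ_T/T\leq\ell^*$ for every $Z\in\Lambda$, including $Z^{b^*}$.
\end{proof}

\begin{rmk}
The two estimates rest on the same function. The quantity $-U(y)$ is the expected time the unharvested population needs to climb from $y$ to $b$; this is the time potential of \cite{HSZ26}. Thus a unit harvested at level $y$ takes a mean time $1/\ell(y)\geq1/\ell^*$ to grow back. Without the cutoff $\chi$, formula \eqref{e:v} would give $v'=\lambda U'$. The cutoff replaces $\lambda U$ by the identity near $0$, where $U$ may tend to $-\infty$.

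It is pointed out in \cite{CHS22} that truncating the potential or its derivatives leaves an error that does not vanish. Applying the cutoff to $G$ avoids this, because the generator becomes the convex combination \eqref{e:convex}.
\end{rmk}

\begin{rmk}
No other threshold is optimal. Let $\theta$ be continuous, with $0\leq\theta\leq1$ and $\theta=0$ near $0$, and let $w(y)=\int_0^yS'(z)\bigl(\int_0^z\theta\,dm\bigr)dz$. Then $w\geq0$ and $\A w=\theta\leq1$, so It\^o's formula and localization give $w'(b)\,\E_xL_T\leq w(x\wedge b)+T$ for the strategy $Z^b$. Let $T\to\infty$ and then $\theta\uparrow1$. Together with Lemma \ref{l:lower}, this shows that $\E_xZ^b_T/T\to\ell(b)$, and $\ell(b)<\ell^*$ for $b\neq b^*$.
\end{rmk}

\begin{rmk}
Lemmas \ref{l:upper} and \ref{l:lower} use (A1) and (A2) only through the fact that $h$ is positive near $0$ and has a finite limit there. Under this weaker condition and (A3), every maximizer of $\ell$ is an optimal threshold, however many local maxima $h$ has.
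\end{rmk}

We turn to the almost sure problem. Theorem 2.2 of \cite{AH22} treats it by comparison with the unharvested process. It assumes pathwise uniqueness, a Yamada--Watanabe condition, an invariant probability measure, and monotonicity and square integrability of $\sigma v'$ for a nonnegative test function $v$. None of this is needed.

\begin{thm}\label{t:as}
Under Assumptions \ref{A:basic} and \ref{A:shape}, for every $x>0$ and $Z\in\Lambda$,
$$
\liminf_{T\to\infty}\frac{Z_T}{T}\leq\ell^*\quad\text{a.s.},\qquad\text{and}\qquad
\lim_{T\to\infty}\frac{Z^{b^*}_T}{T}=\ell^*\quad\text{a.s.}
$$
\end{thm}

\begin{proof}
Almost surely, a continuous local martingale either converges to a finite limit or has lower limit $-\infty$ \cite[Proposition V.1.8]{RY99}. In both cases $\liminf_TN_T/T\leq0$. So \eqref{e:upper} with $\lambda=\ell^*+1/n$, $n\geq1$, proves the first claim.

For the strategy $Z^{b^*}$ let $T_k=\inf\{t:L_t\geq k\}$, $k\geq1$. Lemma \ref{l:lower} gives $\E_xT_k\leq C+(x+k)/\ell^*$. Hence $T_k$ is finite, and the population equals $b^*$ at time $T_k$. By the strong Markov property the differences $T_{k+1}-T_k$ are independent and identically distributed. They are positive, and the bound on $\E_xT_k$ shows that their mean $\rho$ is at most $1/\ell^*$. The strong law of large numbers gives $T_k/k\to\rho$. Since $k\leq L_T\leq k+1$ for $T_k\leq T\leq T_{k+1}$, we obtain $Z^{b^*}_T/T\to1/\rho\geq\ell^*$ almost surely. The first claim forces equality.
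\end{proof}

\section{Applications}\label{s:applications}

\subsection{Verhulst--Pearl diffusion}
Let $h(x)=rx(1-\gamma x)$ and $\sigma(x)=\bar\sigma x$, with positive constants such that $\kappa:=2r/\bar\sigma^2>1$. Both assumptions hold, and the optimal threshold maximizes
$$
\ell(b)=\frac{\bar\sigma^2}{2}\,\frac{b^{\kappa}e^{-\kappa\gamma b}}{\int_0^by^{\kappa-2}e^{-\kappa\gamma y}\,dy}.
$$

In this example no test function with the exact rate $\ell^*$ is bounded below. Suppose that $v\in C^2((0,\infty))$ satisfies $v'\geq1$ and $\A v\leq\ell^*$. By \eqref{e:rule}, $(v'/S')'\leq\ell^*m'$. Integrating from $y<b^*$ to $b^*$ gives
$$
\frac{v'(y)}{S'(y)}\geq\frac1{S'(b^*)}-\ell^*\bigl(M(b^*)-M(y)\bigr)=\ell^*M(y),
$$
that is, $v'(y)\geq\ell^*/\ell(y)$. Since $\ell(y)\sim(r-\bar\sigma^2/2)y$ as $y\downarrow0$, it follows that $v(0+)=-\infty$. For the potential of \cite{AH22} this is the observation of \cite{CHS22}. It shows that Lemma \ref{l:upper} has to work with rates $\lambda>\ell^*$.

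\subsection{Rapidly growing noise}
Keep the same drift and take $\sigma(x)=\bar\sigma xe^x$, again with $\kappa>1$. Near $0$ we have $2h/\sigma^2=\kappa/x+O(1)$, so $S(0+)=-\infty$ and (A3) holds. At infinity $2h/\sigma^2$ is integrable, so $S(\infty)=\infty$. Both boundaries are therefore unattainable, and Theorems \ref{t:main} and \ref{t:as} apply. This model satisfies the hypotheses of the main theorem of \cite{AH22}, but not the growth conditions of \cite{CHS22} or \cite{LLZ25}.

\section{Discussion}\label{s:discussion}

The optimal yield is the largest running mean of the drift with respect to the speed measure. The upper bound uses only this description and the behavior of the drift at zero. Unimodality serves to show that the maximizer exists and is unique. Harvesting close to extinction, which is the obstacle in the original verification argument, is handled by the cutoff in \eqref{e:v} and requires no restriction on the strategies.

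We have considered only the reward of \cite{AH22}. Running rewards and state-dependent prices are treated in \cite{LLZ25}, quotas in \cite{EMS26} and model ambiguity in \cite{CHS22}. Theorem \ref{t:as} bounds the lower limit of $Z_T/T$, which is the criterion of \cite{AH22}. The stronger bound on the upper limit is obtained in \cite{LLZ25} under additional hypotheses, and we do not claim it here.

\end{document}
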